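\documentclass[11pt]{amsart}
\usepackage{amssymb,array}

\def\C{{\mathbb C}}
\def\g{\mathfrak g}
\def\la{\lambda}
\def\La{\Lambda}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\Ca{\mathcal C}
\def\UU{\mathcal U}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Braid rigidity for $G_2$]
{A short proof of braid rigidity for the path algebra of $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martirosyan and Wenzl proved that braid representations on the paths of the
7-dimensional representation of $G_2$ are determined by their restriction to
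$B_2$, under hypotheses on the eigenvalues, on the full twists and on $B_3$.
We give a short proof. It needs no formulas for the matrix entries, and it
treats weights near the walls of the Weyl chamber like all others.
The hypothesis on $B_3$ turns out to be superfluous.
\end{abstract}
\maketitle

Let $V$ be the 7-dimensional representation of the Lie algebra $\g(G_2)$.
The simple summands of $V^{\otimes n}$ are indexed by paths of length $n$ in
the dominant Weyl chamber. A braiding makes the braid group $B_n$ act on the
span of these paths, with the generator $\sigma_i$ changing only the $i$-th
vertex. One can forget the tensor category and study all actions of this form.
The theorem on braid rigidity of Martirosyan and Wenzl \cite[Theorem 4.1]{MW2}
says that there is only one, up to isomorphism, if $\sigma_1$ has the same
eigenvalues as for $U_q\g(G_2)$ with $q$ not a root of unity, the
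representations of $B_3$ are irreducible, and the full twists act as they would
in a ribbon category.

Their proof determines the matrix of the last generator block by block. The
small blocks come from explicit formulas in \cite{MW1}. The remaining
$7\times7$ block is found entry by entry from the braid relation on a space of
24 paths, and the calculation is then adapted to the walls of the chamber. The
same techniques enter the later classification of ribbon categories of type
$G_2$ in \cite{MW3}. For categories there is also an approach through
Kuperberg's spider, see \cite{Ku}, \cite{MPS} and \cite{MW3}. It starts from a
duality and a trivalent vertex, which an abstract path representation does not
provide.

We keep the induction on $n$ of \cite{MW2}, but replace the calculation of the
blocks by two observations. First, the blocks of $\sigma_{n-1}$ which start at a
weight already present in $V^{\otimes(n-3)}$ form a representation of
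$B_{n-1}$, so they are known by induction. Second, these blocks determine the
whole module. This follows from the braid relation and from the fact that the
new part of a tensor power is a Hecke algebra module. The only information we
need about the entries of the $R$-matrix is that certain ones are not all zero,
and a determinant shows this.

Several of our tools are borrowed. The identity \eqref{inverse} belongs to the
Jucys--Murphy method of \cite{LR}, \cite{W2} and \cite{MW1}, and the separation
of the new part of a tensor power is used in \cite{W2} and \cite{MW1}.
Lemma \ref{nonzero} is an elementary substitute for the non-vanishing results
of \cite{MW1}. That the trivial object occurs in both $V^{\otimes2}$ and
$V^{\otimes3}$ is also exploited in \cite{MW2}, for a different purpose. Apart
from standard facts on quantum groups and Hecke algebras, the only result we
quote without proof is the classification of small representations of $B_3$ by
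Tuba and Wenzl \cite{TW}.

Section 1 fixes the notation. Section 2 deals with three strands and with the
Hecke algebra, and shows that the braid representations of the quantum group
are simple. The rigidity theorem is stated and proved in Section 3.

\section{Basic definitions}

Throughout, $q$ is a nonzero complex number which is not a root of unity.

\subsection{Paths for $G_2$}
Let $\La_1,\La_2$ be the fundamental weights, with $V=V_{\La_1}$. Put
$x=\La_1$, $y=\La_2-\La_1$ and $\al=x-y$. The weights of $V$ are $0$ and the
short roots $\pm x,\pm y,\pm\al$. We normalize the invariant form by
$\langle x,x\rangle=\langle y,y\rangle=2$, so that $\langle x,y\rangle=1$.
A {\it label} is a dominant weight $\la=(k,l)=kx+ly$, $k\geq l\geq0$, and its
{\it level} is $|\la|=k+l$. The Weyl vector is $\rho=(2,1)$, and we set
\begin{equation}\label{casimir}
C_\la=\langle\la+2\rho,\la\rangle=2(k^2+kl+l^2)+10k+8l .
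\end{equation}

We call two labels {\it neighbors}, and write $\la\sim\mu$, if
$V_\mu\subset V_\la\otimes V$. This happens, with multiplicity one, exactly if
$\mu-\la$ is a short root or if $\mu=\la=(k,l)$ with $k>l$. The steps $x$ and
$y$ raise the level by one, and no other step raises it. Every label other
than $0$ is reached from a label by one of these two steps. We write
$P(\delta,\la)$ for the set of common neighbors of $\delta$ and $\la$.

A {\it path} of length $n$ is a sequence of labels
$0=t(0)\sim t(1)\sim\dots\sim t(n)$. The set $Y_n$ of endpoints of such paths is
$$Y_1=\{x\},\qquad Y_n=\{\la:\ |\la|\leq n\}\quad(n\neq1).$$
In particular, $Y_n\subset Y_{n+1}$ for $n\geq1$.

\begin{lemma}\label{separate}
If distinct labels $\delta,\la$ have a common neighbor, then $C_\delta\neq C_\la$.
\end{lemma}

\begin{proof}
The weight $\la-\delta$ is a difference of two weights of $V$, hence a multiple
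of a root. If $C_\delta=C_\la$, then $\delta+\rho$ and $\la+\rho$ have the same
length, so the reflection in that root exchanges them. This is impossible, as
both are dominant.
\end{proof}

\subsection{Path representations}
Let $W(\la,n)$ be the vector space whose basis consists of the paths of length
$n$ ending in $\la$. We use the block description of \cite[Sections 1.4--1.6]{MW2};
see also Remark \ref{remarks}.

\begin{definition}
A {\it path representation} is a family of invertible matrices $A_i(\delta,\la)$,
where $i\geq1$ and $\delta\in Y_{i-1}$, with rows and columns indexed by
$P(\delta,\la)$, such that
$$\sigma_i\,t=\sum_\mu A_i\bigl(t(i-1),t(i+1)\bigr)_{\mu,t(i)}\ t^{i,\mu}$$
defines a representation of $B_n$ on each space $W(\la,n)$. Here $t^{i,\mu}$ is
the path $t$ with $t(i)$ replaced by $\mu$. The matrices $A_i(\delta,\la)$ are
called {\it blocks}.
\end{definition}

The blocks may depend on $i$. Deleting the last vertex of a path gives
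\begin{equation}\label{restrict}
W(\la,n)|_{B_{n-1}}=\bigoplus_{\mu\sim\la,\ \mu\in Y_{n-1}}W(\mu,n-1).
\end{equation}
Let $\Delta_n^2=(\sigma_1\cdots\sigma_{n-1})^n$ be the full twist. We call a
path representation {\it admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(E)] For $\nu\in Y_2$, the generator $\sigma_1$ acts on $W(\nu,2)$ by $a_\nu$, where
$$a_0=q^{-12},\qquad a_x=-q^{-6},\qquad a_{(1,1)}=-1,\qquad a_{(2,0)}=q^2 .$$
\item[(T)] There are nonzero scalars $\Theta_\la$ such that $\Delta_n^2$ acts on
$W(\la,n)$ by $\Theta_\la\Theta_x^{-n}$ for all $n$ and $\la\in Y_n$.
\end{itemize}
These are conditions a) and c) of \cite[Section 4.1]{MW2}. They imply
$\Theta_\nu=q^{C_\nu}$ for $\nu\in Y_2$. We assume nothing about the other
$\Theta_\la$. Writing $a_\nu=\pm q^{-g}$, we call $g\in\{12,6,0,-2\}$ the
{\it exponent} of the eigenvalue $a_\nu$.

The Jucys--Murphy elements are $L_1=1$ and
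$L_{i+1}=\sigma_iL_i\sigma_i=\Delta_{i+1}^2\Delta_i^{-2}$. Condition (T) says that
\begin{equation}\label{JM}
L_i\,t=\Theta_{t(i)}\Theta_{t(i-1)}^{-1}\Theta_x^{-1}\ t .
\end{equation}
For a block $A=A_i(\delta,\la)$, the relation
$\sigma_i^{-1}=L_{i+1}^{-1}\sigma_iL_i$ therefore reads
\begin{equation}\label{inverse}
(A^{-1})_{\mu\nu}=\frac{\Theta_\mu\Theta_\nu}{\Theta_\delta\Theta_\la}\,A_{\mu\nu}.
\end{equation}
Conversely, if $\Theta_0=1$ and all blocks satisfy \eqref{inverse}, then
\eqref{JM} follows by induction on $i$, and with it (T).

\subsection{The quantum group}\label{quantum}
The category $\UU$ of finite dimensional $U_q\g(G_2)$-modules of type 1 is a
semisimple ribbon category with the fusion rules of $\g(G_2)$. Its twist on
$V_\la$ is $q^{C_\la}$ \cite{Dr}, and the braiding $c_{V,V}$ acts on
$V_\nu\subset V^{\otimes2}$ by $a_\nu$, see e.g.\ \cite[Example 2.3]{MW1}.
Choose an embedding $V_\mu\to V_\delta\otimes V$ for each pair $\delta\sim\mu$.
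Composing these embeddings gives a path basis of
$$N(\la,n)=\Hom_\UU(V_\la,V^{\otimes n}),$$
and we obtain an admissible path representation with $\Theta_\la=q^{C_\la}$.
Its block $R(\delta,\la)$ is the matrix of $1\otimes c_{V,V}$ on
$\Hom_\UU(V_\la,V_\delta\otimes V^{\otimes2})$. Thus {\it it does not depend on $i$},
and $a_\nu$ is one of its eigenvalues only if $V_\la\subset V_\delta\otimes V_\nu$.
In particular, the exponent $12$ occurs only if $\delta=\la$, and the exponent
$6$ only if $\delta\sim\la$.

\section{Preparations}

\subsection{Three strands}
By \cite[Introduction and Main Theorem 2.9]{TW}, a simple $B_3$-module of
dimension at most 3 is determined up to isomorphism by the eigenvalues of
$\sigma_1$. One of dimension 4 is determined by these eigenvalues and the scalar
by which $\Delta_3^2$ acts.

\begin{lemma}\label{three}
For an admissible path representation, each $W(\la,3)$ is simple and isomorphic
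to $N(\la,3)$.
\end{lemma}

\begin{proof}
For $\la=0$ and $\la=(3,0)$ the module has dimension one. For
$\la=x$, $(2,0)$, $(1,1)$, $(2,1)$, the eigenvalues of $\sigma_1$ are distinct,
with exponents
$$\{12,6,0,-2\},\qquad\{6,0,-2\},\qquad\{6,-2\},\qquad\{0,-2\}.$$
If $\Delta_3^2$ acts by $z$, then $z^{\dim U}=\det(\sigma_1|_U)^6$ for every
submodule $U$. So the average of the exponents is the same on all nonzero
submodules. None of the four sets has a nonempty proper subset with the same
average. Hence $W(\la,3)$ is simple, and so is $N(\la,3)$. The result of
\cite{TW} now applies, since $z=\Theta_x^{-2}=q^{-24}$ for both
4-dimensional modules.
\end{proof}

\subsection{The Hecke algebra}\label{hecke}
Let $H_n$ be the quotient of $\C B_n$ by $(\sigma_1-q^2)(\sigma_1+1)=0$.
We recall the following facts, see \cite{Jo}, \cite{W1}. The algebra $H_n$ is
spanned by the images of $B_{n-1}$ and $B_{n-1}\sigma_{n-1}B_{n-1}$. It is
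semisimple, with simple modules $S^\kappa$ indexed by the Young diagrams with
$n$ boxes. The restriction of $S^\kappa$ to $H_{n-1}$ is the sum of the $S^\mu$
with $\mu$ obtained by removing a box from $\kappa$. The full twist acts on
$S^\kappa$ by $q^{n(n-1)+2c}$, where $c$ is the sum of the contents of the boxes.

If $|\la|=n$, every path in $N(\la,n)$ passes through $(2,0)$ or $(1,1)$ after
two steps. So $N(\la,n)$ is an $H_n$-module. We regard $\la$ as a Young diagram.

\begin{lemma}\label{new}
Let $|\la|=n\geq4$. Let $M$ be a $B_n$-module which is isomorphic to $N(\la,n)$
as a $B_{n-1}$-module, and on which $\Delta_n^2$ is a scalar. Then
$M\cong N(\la,n)\cong S^\la$.
\end{lemma}

\begin{proof}
It suffices to show $M\cong S^\la$, as $N(\la,n)$ is one such module. By
Lemma \ref{three} and induction, $M$ has the same restriction as $S^\la$. This
restriction is multiplicity free with at most two summands. In particular $M$
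is an $H_n$-module. If $M$ is simple we are done, since a diagram with at least
three boxes is determined by the diagrams obtained by removing a box. Otherwise
$M$ is the sum of two non-isomorphic simple modules with simple restrictions.
Their diagrams are rectangles which have at most two rows after a box is
removed. As $n\geq4$, they are $(n)$ and $(n/2,n/2)$. These have different
content sums, so $\Delta_n^2$ would not be a scalar.
\end{proof}

\subsection{Nonzero matrix entries}

\begin{lemma}\label{nonzero}
Let $\gamma\neq0$ and $\delta\in\{\gamma+x,\gamma+y\}$ be labels, and let
$\mu\sim\delta$ with $|\mu|\leq|\delta|$. Then there are
$\eps,\eps'\in P(\gamma,\mu)$ of level less than $|\delta|$ such that
$R(\gamma,\mu)_{\delta\eps}\neq0$ and $R(\gamma,\mu)_{\eps'\delta}\neq0$.
\end{lemma}

\begin{proof}
Put $R=R(\gamma,\mu)$ and write $\{\delta,\delta'\}=\{\gamma+x,\gamma+y\}$. All
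other elements of $P(\gamma,\mu)$ have level less than $|\delta|$. Suppose that
no $\eps'$ exists. Then either $\delta$ is an eigenvector of $R$, or
$R\delta=b\delta+c\delta'$ with $c\neq0$. In the second case \eqref{inverse}
gives $R^{-1}\delta=b'\delta+c'\delta'$ with $c'\neq0$, and applying $R$ shows
that the span of $\delta$ and $\delta'$ is invariant. If no $\eps$ exists, we
argue in the same way with the transpose of $R$. In all cases $R$ is block
triangular with respect to a nonempty set $S\subset\{\delta,\delta'\}$ and its
complement in $P(\gamma,\mu)$.

If $\gamma=x$, the complement contains $x$. Then $N(\mu,3)$ is reducible,
contrary to Lemma \ref{three}. So let $\gamma=(k,l)$ with $k+l\geq2$. The
diagonal block $R_S$ also satisfies \eqref{inverse}. Taking determinants, we get
$$\det R_S=\pm\prod_{\kappa\in S}q^{-f(\kappa)},\qquad
f(\kappa)=C_\kappa-\tfrac12(C_\gamma+C_\mu).$$
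Hence $\sum_{\kappa\in S}f(\kappa)$ is a sum of $|S|$ exponents of eigenvalues
of $R$. The table lists all possibilities for $\mu$, the values of $f$ given by
\eqref{casimir}, and the bound on the exponents from Section \ref{quantum}. A
dash means that the weight is not a neighbor of $\mu$.
$$\begin{array}{c|c|c|c}
\mu-\gamma & f(\gamma+x) & f(\gamma+y) & \text{exponents}\\ \hline
0      & 4k+2l+12 & 2k+4l+10 & \leq12\\
x      & 2k+l+6   & 3l+4     & \leq6\\
y      & 3k+7     & k+2l+5   & \leq6\\
\al    & 3k+3l+10 & -        & \leq6\\
-\al   & -        & 3k+3l+10 & \leq6\\
x+\al  & k+2l+3   & -        & \leq0\\
y-\al  & -        & 2k+l+4   & \leq0
\end{array}$$
Every value of $f$ exceeds the bound in its row, except $3l+4$ for $l=0$. That
case gives a contradiction too: $4$ is not an exponent, and the two values in
that row add up to $2k+10>12$.
\end{proof}

\subsection{Simplicity}
The next statement says that $B_n$ generates $\End_\UU(V^{\otimes n})$. This is
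known \cite{LZ}, \cite{Ms}, \cite{MW1}. We deduce it from Lemma \ref{nonzero} by
a linking argument like that of \cite[Lemma 1.4]{MW1}.

\begin{corollary}\label{simple}
The $B_n$-modules $N(\la,n)$, $\la\in Y_n$, are simple and pairwise non-isomorphic.
\end{corollary}

\begin{proof}
We use induction on $n$, the cases $n\leq2$ being clear. Isomorphic modules
share a summand in \eqref{restrict} and have the same twist, so they have the
same label by Lemma \ref{separate}. For simplicity, Lemmas \ref{three} and
\ref{new} let us assume $n\geq4$ and $|\la|<n$. A submodule of $N(\la,n)$ is the
sum of the $N(\mu,n-1)$ with $\mu$ in some set $S$. This set has the property
that $\nu\in S$ and $R(\delta,\la)_{\mu\nu}\neq0$ with $\delta\in Y_{n-2}$ imply
$\mu\in S$. As $Y_{n-3}\subset Y_{n-2}$, the paths $t$ in $N(\la,n-1)$ with
$t(n-2)\in S$ span a submodule of this simple module. So $S$ contains all or
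none of the neighbors of $\la$ in $Y_{n-2}$. By Lemma \ref{nonzero}, each
neighbor of level $n-1$ is linked to these by nonzero entries in both
directions. Hence the submodule is zero or all of $N(\la,n)$.
\end{proof}

\section{Rigidity of path representations}

\subsection{Main result}

\begin{theorem}\label{main}
For every admissible path representation, $W(\la,n)\cong N(\la,n)$ as
$B_n$-modules for all $n$ and all $\la\in Y_n$. In particular, two admissible
path representations which agree on $B_2$ have isomorphic modules $W(\la,n)$.
\end{theorem}

The second sentence is \cite[Theorem 4.1]{MW2}, without its hypothesis b) that
the modules $W(\la,3)$ are irreducible.

\subsection{Outline of proof}
By induction, $\sigma_1,\dots,\sigma_{n-2}$ act as in $N(\la,n)$, and only the
blocks of $\sigma_{n-1}$ are unknown. Proposition \ref{key} shows that those
starting at level at most $n-3$ determine the module. Repeating this reduces
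everything to the blocks starting at $0$ and $x$ (Corollary \ref{reduce}). These
are found from Lemma \ref{three}, by letting the paths return to $0$
(Lemma \ref{shift}).

\subsection{Extensions}
Let $n\geq4$ and $\la\in Y_n$. By an {\it extension of type $(\la,n)$} we mean a
representation $M$ of $B_n$ on the vector space $N(\la,n)$ in which $B_{n-1}$
acts as before, while $\sigma_{n-1}$ acts by blocks $X(\delta)$,
$\delta\in Y_{n-2}$, in place of the $R(\delta,\la)$. We require these blocks to
satisfy \eqref{inverse} with $\Theta_\mu=q^{C_\mu}$. Thus $\Delta_n^2$ acts on
$M$ and on $N(\la,n)$ by the same scalar.

A {\it rescaling} multiplies each summand $N(\mu,n-1)$ by a nonzero scalar
$c_\mu$. It commutes with $B_{n-1}$ and conjugates each $X(\delta)$ by the
diagonal matrix with entries $c_\mu$. By Corollary \ref{simple} and Schur's
lemma, any isomorphism $M\cong N(\la,n)$ is a rescaling.

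\begin{proposition}\label{key}
Let $M$ be an extension of type $(\la,n)$ with $|\la|<n$. If
$X(\delta)=R(\delta,\la)$ whenever $|\delta|\leq n-3$, then $M\cong N(\la,n)$.
\end{proposition}

\begin{proof}
Put $N=N(\la,n)$. Let $A$ and $A'$ be the actions of $\sigma_{n-1}$ on $N$ and
on $M$, and let $B$ be the common action of $\sigma_{n-2}$. Let $\Pi$ be the
coordinate projection onto the paths with $|t(n-2)|\leq n-3$, and let $J$ be
the one onto the paths with $|t(n-1)|\leq n-2$.

\smallskip
{\it Step 1: $JA'J=JAJ$.} Put $D=A'-A$, with blocks $D(\delta)$. The projection
$\Pi$ commutes with $A$ and $A'$, and these operators agree on its image. So the
relations $BAB=ABA$ and $B^{-1}AB=ABA^{-1}$, and the same relations for $A'$, give
\begin{equation}\label{two}
\Pi BDB\Pi=0,\qquad \Pi B^{-1}DB\Pi=0 .
\end{equation}
Let $|\delta|=n-2$, and let $\mu,\nu\in P(\delta,\la)$ have level at most $n-2$.
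We must show that $D(\delta)_{\nu\mu}=0$. Choose a label $\gamma$ with
$\delta\in\{\gamma+x,\gamma+y\}$; it has level $n-3\geq1$. Lemma \ref{nonzero}
provides $\eps,\eps'$ of level at most $n-3$ with
$R(\gamma,\mu)_{\delta\eps}\neq0$ and $R(\gamma,\nu)_{\eps'\delta}\neq0$. Put
$$d_\kappa=R(\gamma,\nu)_{\eps'\kappa}\ D(\kappa)_{\nu\mu}\ R(\gamma,\mu)_{\kappa\eps}$$
for the common neighbors $\kappa$ of $\gamma$, $\mu$ and $\nu$. Take the entries
of \eqref{two} from a path $(\dots,\gamma,\eps,\mu,\la)$ to the path
$(\dots,\gamma,\eps',\nu,\la)$. Using \eqref{inverse} for $B^{-1}$, we obtain
$$\sum_\kappa d_\kappa=0,\qquad\sum_\kappa q^{C_\kappa}d_\kappa=0 .$$
By hypothesis only $\kappa=\gamma+x$ and $\kappa=\gamma+y$ can contribute, and
these have different values of $C_\kappa$. Hence $d_\delta=0$, and so
$D(\delta)_{\nu\mu}=0$.

\smallskip
{\it Step 2: the graph of an isomorphism.} We work in the $B_n$-module
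$N\oplus M$, with $J$ acting on both summands, and write $\sigma=\sigma_{n-1}$. Put
$$\Gamma_0=\{(u,u):\ u\in JN\},\qquad
\Gamma=\Gamma_0+\C B_{n-1}\,\sigma^{-1}\Gamma_0 .$$
The projection $J$ commutes with $B_{n-1}$, so both spaces are
$B_{n-1}$-submodules. They are nonzero because $|\la|<n$. Step 1 and
\eqref{inverse} give $JA'^{-1}J=JA^{-1}J$. Hence
\begin{equation}\label{corner}
J\Gamma=\Gamma_0 .
\end{equation}

We claim that $\sigma\Gamma\subset\Gamma$. As $\Delta_n^2$ is a scalar on
$N\oplus M$, the element $L_n$ acts there as a multiple of $\Delta_{n-1}^{-2}$.
Therefore
\begin{equation}\label{first}
\sigma\Gamma_0=L_n\sigma^{-1}L_{n-1}^{-1}\Gamma_0\subset\Gamma .
\end{equation}
It remains to show that $\sigma h\sigma^{-1}\Gamma_0\subset\Gamma$ for
$h\in\C B_{n-1}$. The kernel of $J$ is a sum of modules $N(\mu,n-1)$ with
$|\mu|=n-1$, so it is an $H_{n-1}$-module. By the spanning property in
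Section \ref{hecke}, it suffices to consider three cases.
\begin{itemize}
\item[(i)] $h$ annihilates the kernel of $J$. Then
$h\sigma^{-1}\Gamma_0=hJ\sigma^{-1}\Gamma_0\subset\Gamma_0$ by \eqref{corner},
and \eqref{first} applies.
\item[(ii)] $h\in B_{n-2}$. Then $\sigma h\sigma^{-1}=h$.
\item[(iii)] $h=b\sigma_{n-2}b'$ with $b,b'\in B_{n-2}$. Then
$\sigma h\sigma^{-1}=b\sigma_{n-2}^{-1}\,\sigma\,\sigma_{n-2}b'$, and
\eqref{first} applies.
\end{itemize}

Thus $\Gamma$ is a $B_n$-submodule. It projects onto the simple module $N$,
since it contains $\Gamma_0$. It does not contain $N\oplus0$, by \eqref{corner},
so it meets $N\oplus0$ trivially and projects injectively to $M$. As
$\dim M=\dim N$, both projections are isomorphisms.
\end{proof}

\begin{corollary}\label{reduce}
Let $M$ be an extension of type $(\la,n)$. Assume that for $\delta=0$ and
$\delta=x$, the block $X(\delta)$ is conjugate to $R(\delta,\la)$ by a diagonal
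matrix. Then $M\cong N(\la,n)$.
\end{corollary}

\begin{proof}
If $|\la|=n$, use Lemma \ref{new}. Otherwise it suffices, by
Proposition \ref{key}, to find a rescaling after which
$X(\delta)=R(\delta,\la)$ for $|\delta|\leq n-3$. For $n=4$ this is the
hypothesis, as $X(0)$ has size at most one.

Let $n\geq5$. The braid relation between $\sigma_{n-2}$ and $\sigma_{n-1}$
consists of one matrix identity for each $\gamma\in Y_{n-3}$, on the span of the
sequences $\gamma\sim\delta\sim\mu\sim\la$. It involves the blocks
$R(\gamma,\mu)$ and $X(\delta)$, but not the number $n$. Since
$Y_{n-4}\subset Y_{n-3}$, the blocks $X(\delta)$ with $\delta\in Y_{n-3}$
therefore define an extension of type $(\la,n-1)$. By induction it is carried
to $N(\la,n-1)$ by a rescaling with scalars $c_\mu$, $|\mu|\leq n-2$. We use the
same scalars for $M$, with $c_\mu=1$ for $|\mu|=n-1$.
\end{proof}

\subsection{Shifting a path representation}

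\begin{lemma}\label{shift}
Let $(A_i)$ be an admissible path representation.

{\rm (a)} For $m\geq2$, the blocks $A^{[m]}_i=A_{m+i}$ form an admissible path
representation. We denote its modules by $W^{[m]}(\la,n)$.

{\rm (b)} For $i\geq4$ and $\delta\in\{0,x\}$, the block $A_i(\delta,\la)$ is
conjugate to $R(\delta,\la)$ by a diagonal matrix.
\end{lemma}

\begin{proof}
As $0\in Y_m$, we can fix a path of length $m$ ending in $0$. The paths which
begin with it span a subspace of $W(\la,m+n)$ on which
$\sigma_{m+1},\dots,\sigma_{m+n-1}$ act by the shifted blocks. So these form a
path representation, and it satisfies (T) by \eqref{inverse}. The block
$A_{m+1}(0,\nu)$ is a scalar whose square is $\Theta_\nu\Theta_x^{-2}=a_\nu^2$,
again by \eqref{inverse}. It is an eigenvalue of $\sigma_{m+1}$, which is
conjugate to $\sigma_1$. The four eigenvalues in (E) have different squares, so
$A_{m+1}(0,\nu)=a_\nu$. This proves (a), and (b) for $\delta=0$.

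Lemma \ref{three} now gives $W^{[m]}(\la,3)\cong N(\la,3)$. The isomorphism is
diagonal in the path bases, since the paths are eigenvectors of $\sigma_1$ with
distinct eigenvalues. This proves (b) for $\delta=x$ and $i=m+2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We use induction on $n$, for all admissible path representations at once. The
cases $n\leq3$ follow from (E) and Lemma \ref{three}. Let $n\geq4$. By
\eqref{restrict} and induction, $W(\la,n)\cong N(\la,n)$ as $B_{n-1}$-modules.
If $|\la|=n$, Lemma \ref{new} proves the claim. Comparing full twists, we now
know that $\Theta_\mu=q^{C_\mu}$ for all $\mu\in Y_n$.

Let $|\la|<n$. By \eqref{JM} and Lemma \ref{separate}, the eigenvalues of
$L_1,\dots,L_{n-1}$ separate the paths in $W(\la,n)$. So our isomorphism of
$B_{n-1}$-modules is diagonal in the path bases. Use it to transport the action
of $\sigma_{n-1}$ to the space $N(\la,n)$. The resulting operator changes only
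$t(n-1)$ and commutes with $B_{n-2}$. As the modules $N(\delta,n-2)$ are simple,
Schur's lemma shows that it acts by blocks $X(\delta)$. Each of them is
conjugate to $A_{n-1}(\delta,\la)$ by a diagonal matrix, and hence satisfies
\eqref{inverse}. Thus $W(\la,n)$ is isomorphic to an extension of type
$(\la,n)$. For $n\geq5$, Lemma \ref{shift}(b) and Corollary \ref{reduce} finish
the induction step.

For $n=4$ we apply this argument to the shifted representation $A^{[2]}$, in
which $\sigma_3$ acts by the blocks $A_5$. It gives
$W^{[2]}(\la,4)\cong N(\la,4)$. This module is a subspace of $W(\la,6)$ on which
$B_4$ acts through $\sigma_3,\sigma_4,\sigma_5$. These three elements are
simultaneously conjugate in $B_6$ to $\sigma_1,\sigma_2,\sigma_3$, so the simple
module $N(\la,4)$ embeds in $W(\la,6)|_{B_4}$. By \eqref{restrict} it embeds in
some $W(\delta,4)$, where $\delta$ and $\la$ have a common neighbor. Comparing
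full twists gives $C_\delta=C_\la$, so $\delta=\la$ by Lemma \ref{separate}. The
dimensions agree, and hence $W(\la,4)\cong N(\la,4)$.\qed

\subsection{Application to tensor categories}

\begin{corollary}\label{tower}
Let $\Ca$ be a semisimple ribbon category with the fusion rules of $\g(G_2)$, in
which $c_{V,V}$ acts on $V_\nu\subset V^{\otimes2}$ by $a_\nu$. Then there are
algebra isomorphisms $\End_\Ca(V^{\otimes n})\cong\End_\UU(V^{\otimes n})$ which
are compatible with braids and with tensor products.
\end{corollary}

\begin{proof}
As in Section \ref{quantum}, the spaces $\Hom_\Ca(V_\la,V^{\otimes n})$ carry an
admissible path representation. By Theorem \ref{main} and Corollary \ref{simple},
$\C B_n$ maps onto both algebras, with the same kernel. In both categories the
tensor product is induced by the juxtaposition of braids.
\end{proof}

\begin{remark}\label{remarks}
1. Corollary \ref{tower} is what the classification of tensor categories in
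\cite{MW2} takes from the rigidity theorem. The other two steps of that
classification are independent of it, and we do not reprove them. One is the
determination of the eigenvalues of $c_{V,V}$ in \cite[Section 3]{MW2}. The
other is the reconstruction of $\Ca$ from its endomorphism algebras, following
\cite{KW} and \cite{TW2}.

2. Theorem \ref{main} remains true if the block by which $\sigma_i$ acts on $t$
may depend on the whole initial segment $t(0),\dots,t(i-1)$, besides $t(i+1)$.
Shifts are then taken along a chosen path ending in $0$. The proof of
Lemma \ref{shift}(b) applies to the segments which end in $0$ or in $0,x$. In
the induction step, $X(\delta)$ is diagonally conjugate to the block of every
segment of length $n-2$ ending in $\delta$, and this suffices for $n\geq5$. For
$n=4$ we need in addition that the segments $0,x,0,x,x$ and $0,x,x,0,x$ carry the
same blocks. This follows from Schur's lemma once $W(x,4)$ is known to be
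simple. Its four simple $B_3$-summands have dimensions $1,4,2,3$, and the sums
of their exponents are $6,16,4,4$. No nonempty proper collection of them has the
overall average exponent $3$. So the determinant argument of Lemma \ref{three},
applied to $\Delta_4^2$, shows that $W(x,4)$ is simple.
\end{remark}

\end{document}
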